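# The feasible region for consecutive patterns of τ-avoiding permutations is a polytope when τ has size four, and almost never in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borga and Penaguiao showed that the limiting proportions of consecutive patterns of size $k$ fill the cycle polytope of the overlap graph. They conjectured that this *feasible region* remains a polytope when a pattern $\tau$ is forbidden, and proved this for $\tau$ monotone or of size three. We extend the description by cycle polytopes to every $\tau$ of size four, including $1324$, and to an infinite family of other classes. We then disprove the conjecture: for $\tau=82143765$, and for almost every $\tau$, the region is not even semialgebraic once $k$ is large. Finally, for almost every fixed $\tau$, no algorithm decides which linear inequalities hold on these regions.

**Keywords:** permutation patterns, feasible regions, cycle polytopes, undecidability.

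## 1 Introduction

### 1.1 Motivations

A sequence of permutations of growing size converges locally exactly when all its proportions of consecutive patterns converge [6]. To understand the local limits of a permutation class, one therefore needs to know which proportions the class allows.

Let $\mathbb N=\mathbb Z_{>0}$, let $\mathcal S_n$ be the set of permutations of size $n$, and let $\mathrm{Av}(B)$ be the class of permutations with no classical occurrence of any pattern in $B$. A *factor* of a permutation is a block of adjacent entries. We write $\operatorname{c-occ}(\pi,\sigma)$ for the number of factors of $\sigma$ with pattern $\pi$. For $k\ge2$, the *feasible region* of $\mathrm{Av}(B)$ is

$$P_k^B=\Big\{\vec v\in[0,1]^{\mathcal S_k}\ \Big|\ \exists\,\sigma^m\in \mathrm{Av}(B):\ |\sigma^m|\to\infty,\ \tfrac{\operatorname{c-occ}(\pi,\sigma^m)}{|\sigma^m|}\to \vec v_\pi\ \ \forall \pi\in\mathcal S_k\Big\}.$$

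We abbreviate $P_k^{\{\tau\}}$ to $P_k^\tau$. Borga and Penaguiao proved the next two theorems. The terms in the first are recalled in Section 1.2.

**Theorem 1.1** ([7]). *The region $P_k^\emptyset$ equals the cycle polytope of the overlap graph $\mathcal Ov(k)$.*

**Theorem 1.2** ([8, Theorem 1.1]). *If $\mathrm{Av}(B)$ is closed under the direct sum $\oplus$ or under the skew sum $\ominus$, then $P^B_k$ is closed and convex, of dimension $|\mathrm{Av}(B)\cap\mathcal S_k|-|\mathrm{Av}(B)\cap\mathcal S_{k-1}|$.*

Every class $\mathrm{Av}(\tau)$ satisfies this hypothesis, because $\tau$ is $\oplus$-indecomposable or $\ominus$-indecomposable. The main open question of [8] asks whether the polytope property is equally general.

**Conjecture 1.3** (Borga and Penaguiao [8]). *Under the hypothesis of Theorem 1.2, $P_k^B$ is a polytope.*

### 1.2 Definitions and informal statement of the main results

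The *overlap graph* $\mathcal Ov(k)$ has vertex set $\mathcal S_{k-1}$. Each $\pi\in\mathcal S_k$ is an edge, going from the pattern of its first $k-1$ entries to the pattern of its last $k-1$ entries. The factors of size $k$ of a permutation $\sigma$ with $|\sigma|\ge k-1$ spell a walk $W(\sigma)$ in this graph. Walks of length zero are allowed throughout.

For a simple cycle $\mathcal C$ of a finite directed multigraph $G$, let $\vec e_{\mathcal C}$ be the indicator vector of its edges, divided by its length. The *cycle polytope* $P(G)$ is the convex hull of these vectors.

**Definition 1.4.** A walk in $\mathcal Ov(k)$ is *realizable* if it equals $W(\sigma)$ for some $\sigma\in\mathrm{Av}(B)$. For a realizable walk $u$, set $F(u)=\{v\mid uv\text{ is a realizable walk}\}$. The *follower graph* $\mathcal F^B(k)$ has the distinct sets $F(u)$ as vertices. For each single edge $e\in F(u)$, it has an edge labelled $e$ from $F(u)$ to $F(ue)=\{v\mid ev\in F(u)\}$. We denote by $\Pi$ the linear map to $\mathbb R^{\mathcal S_k}$ that adds up the coordinates of edges with the same label.

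**Definition 1.5.** For $\tau\in\mathcal S_n$ and $1\le u<n$, put $\epsilon_u=+$ if the value $u$ is to the left of $u+1$, and $\epsilon_u=-$ otherwise. Put $\epsilon_0=\epsilon_n=-$. We say that $\tau$ *frames* $\rho\in\mathcal S_d$ if, for some $a$, the values $a+1,\dots,a+d$ form an occurrence of $\rho$ and

- $a=0$ or $(\epsilon_{a-1},\epsilon_a)=(-,+)$;
- $a+d=n$ or $(\epsilon_{a+d},\epsilon_{a+d+1})=(+,-)$.

Every permutation frames itself. Moreover, $\tau$ frames $\rho$ whenever $d+4$ consecutive values form $21\oplus\rho\oplus21$. Disjoint sets of values form independent uniform patterns in a uniform permutation. Hence the proportion of $\tau\in\mathcal S_n$ that do not frame $\rho$ is at most

$$\big(1-1/(d+4)!\big)^{\lfloor n/(d+4)\rfloor}.\tag{1}$$

In this sense, *almost every* pattern frames $\rho$.

Our first result (Theorem 2.1) describes $P_k^B$ through the cycle polytope of the follower graph. It contains Theorem 1.1, the cases of Conjecture 1.3 proved in [8], and all patterns of size four.

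The second (Theorem 3.1) shows that Conjecture 1.3 fails for every $\tau$ that frames $82143765$.

The third (Theorem 4.1) shows that linear inequalities on the regions $P^\tau_k$ are undecidable for every $\tau$ that frames a certain permutation of size $32$.

### 1.3 State of the art and an open question

#### 1.3.1 Feasible regions

The closest earlier work is [8]. There, $P_k^{312}$ is shown to be a cycle polytope and, for monotone $\tau$, $P_k^\tau$ is shown to be a projection of the cycle polytope of a coloured overlap graph. We know of no later progress on Conjecture 1.3. For classical patterns, the dimension of the analogous region was determined in [10].

#### 1.3.2 Graphs, automata and classes

Follower sets are a standard tool, closely tied to the Myhill–Nerode theorem; see [13]. The passage from a finite graph to a polytope is the argument of [7], and it also appears for rotation sets in [14]. The bands of Section 2 resemble the slots of the insertion encoding [1]. Lemma 2.3 is in the spirit of Björner and Wachs's description of certain sets of linear extensions as intervals of the weak order [3]. The stacking argument in Proposition 3.3 is a version of the usual one for juxtapositions of classes [2].

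#### 1.3.3 Undecidability

Hatami and Norin [12] proved that linear inequalities between graph homomorphism densities are undecidable. Garrabrant and Pak [11] simulated two-stack automata using large finite sets of forbidden patterns; see also [5] on the complexity of enumeration. Our simulation uses one fixed forbidden pattern, and the machine is encoded in the inequality.

Our results place the smallest size of a pattern violating Conjecture 1.3 between five and eight. We leave its exact value open.

## 2 First main result: Description of $P_k^B$ by a cycle polytope

**Theorem 2.1.** *Let $k\ge2$, and let $B$ be one of the following:*

1. *a finite, possibly empty, set of patterns of size at least three, which are all skew sums of copies of $1$ and $12$, or all direct sums of copies of $1$ and $21$;*
2. *a single pattern of size four.*

*Then $\mathcal F^B(k)$ is finite and $P_k^B=\Pi\big(P(\mathcal F^B(k))\big)$. In particular, $P_k^B$ is a polytope with rational vertices.*

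For $B=\emptyset$ every walk is realizable [7, Lemma 3.8], so $\mathcal F^B(k)=\mathcal Ov(k)$ and we recover Theorem 1.1. Case 1 also covers each monotone pattern and each pattern of size three.

Fix $k$. *Cutting* $\sigma$ at $t$, where $0\le t\le|\sigma|$, means calling the first $t$ entries *left* and the others *right*. A *band* is a maximal interval of values that all lie on the same side. We call $B$ *narrow* if there is a constant $C$ with the following property: for every $\sigma\in\mathrm{Av}(B)$ of size at least $k-1$ and every $t$, some $\sigma'\in\mathrm{Av}(B)$ with $W(\sigma')=W(\sigma)$ has at most $C$ bands at $t$.

Narrowness is preserved by reversal and by complementation. A cut with $t<k-1$ has at most $2k$ bands, so we only need to consider $t\ge k-1$. The last $k-1$ left entries are then called *marked*.

**Proposition 2.2.** *If $B$ is finite and narrow, then $\mathcal F^B(k)$ is finite. If in addition $P_k^B$ is convex, then $P_k^B=\Pi(P(\mathcal F^B(k)))$.*

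*Proof.* Consider a cut permutation in $\mathrm{Av}(B)$ with at most $C$ bands. Colour each entry by the rank of its band. Let the *type* of the cut record the coloured pattern of the marked entries, and the set of coloured patterns of size at most $\max(1,\max_{\tau\in B}|\tau|)$ that occur in the left part. There are finitely many types.

Suppose that cuts of $\sigma_1$ and $\sigma_2$ have the same type. Write $W(\sigma_i)=u_iv_i$, where $u_i$ is the walk of the left part. Glue the left part of $\sigma_1$ to the right part of $\sigma_2$, comparing entries first by colour and then by their original order. This is well defined because the two parts share no colour.

The pattern formed by some left entries and some right entries depends only on their two coloured patterns. So any pattern of $B$ in the glued permutation would also occur in $\sigma_2$, and the walk of the glued permutation is $u_1v_2$. Thus $u_1v_2$ is realizable.

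For a realizable walk $u$, let $T(u)$ be the set of types of all such cuts whose left part has walk $u$. If $T(u)=T(u')$ and $uv$ is realizable, then narrowness and gluing show that $u'v$ is realizable. Hence $T(u)$ determines $F(u)$, and the graph is finite.

Every realizable walk is the label of a walk in $\mathcal F^B(k)$. The latter decomposes into simple cycles and a path of bounded length. This gives $P_k^B\subseteq\Pi(P(\mathcal F^B(k)))$. Conversely, if a simple cycle $\mathcal C$ based at $F(u)$ has label $c$, then $uc^m$ is realizable for all $m$. So $\Pi(\vec e_{\mathcal C})\in P_k^B$, and convexity gives the reverse inclusion. ∎

It remains to prove narrowness, which we do in three lemmas.

**Lemma 2.3.** *Any set $B$ of skew sums of copies of $1$ and $12$, each of size at least three, is narrow.*

*Proof.* Let $\sigma\in\mathrm{Av}(B)$, and let $\mu$ have the fewest inversions among the permutations with walk $W(\sigma)$. In $\mu$, no value $v$ lies $k$ or more positions to the right of $v+1$. Otherwise, swapping the two would remove an inversion and preserve the walk. Thus, at any cut, if $v$ is right and $v+1$ is left, then $v+1$ is marked. So $\mu$ has at most $2k$ bands.

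We show that $\mu$ avoids $B$, using the following fact.

$(*)$ If $h\le i$, $j\ge i+k$ and $\mu(h)>\mu(j)$, then $\mu(h)>\mu(l)>\mu(j)$ for some $l$ with $i<l<j$.

To see this, go through the values $\mu(h),\mu(h)-1,\dots,\mu(j)$. The position increases by less than $k$ at each step, so the first position $l>i$ satisfies $l<i+k$.

Two entries at distance less than $k$ compare in the same way in $\mu$ and in $\sigma$. By $(*)$ with $h=i$ and induction on $j-i$, every inversion $(i,j)$ of $\mu$ is an inversion of $\sigma$.

Suppose that $\mu$ contains some $\tau\in B$, which has at least two skew summands. Choose an occurrence minimizing the sum, over the summands $12$, of the distance between their two entries. Suppose that such a summand occupies positions $i$ and $j\ge i+k$.

- If it has a preceding summand, let $h$ be the position of the lowest entry of that summand. Apply $(*)$ and replace $j$ by $l$.
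- Otherwise, let $g$ be the position of the highest entry of the next summand. The proof of $(*)$ gives $l$ with $i<l<i+k$ and $\mu(i)>\mu(l)>\mu(g)$. Replace $i$ by $l$.

In both cases we obtain an occurrence with a smaller sum, which is impossible. So every increasing pair in the occurrence has distance less than $k$. The same positions then carry $\tau$ in $\sigma$, a contradiction. ∎

In the next two lemmas we change only comparisons between left and right entries. If no comparison involving a marked entry changes, then the walk is preserved.

**Lemma 2.4.** *If $\tau\in\mathcal S_4$ and $\{\tau(1),\tau(2)\}=\{2,4\}$, then $\{\tau\}$ is narrow.*

*Proof.* Cut $\sigma\in\mathrm{Av}(\tau)$, and list its left and right bands from the bottom as $L_1R_1\cdots L_mR_m$, where only $L_1$ and $R_m$ may be empty.

For $i<j$, call $(i,j)$ a *left arc* if some entries of $L_i$ and $L_j$ appear in the same left-to-right order as the values $2$ and $4$ of $\tau$. Define *right arcs* likewise, using $R_i$, $R_j$ and the values $1$ and $3$. Since $\sigma$ avoids $\tau$,

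$$\text{no right arc }(i,j)\text{ and left arc }(i',j')\text{ satisfy }i<i'\le j<j'.\tag2$$

We partition $[1,m]$ into intervals, called *parts*. The indices $1$ and $m$, and each $i$ such that $L_i$ contains a marked entry, form singleton parts. Let $[c,d]$ be a maximal interval of the remaining indices. Take the largest $e\in[c-1,d]$ such that each $z\in[c,e]$ satisfies $i<z\le j\le e$ for some right arc $(i,j)$. Use $[c,e]$ and $[e+1,d]$ as parts, when they are nonempty. Then:

- no left arc starts in $[c,e]$ and ends above $e$, by (2);
- no right arc ends in $[e+1,d]$ and starts at or below $e$, by the maximality of $e$.

Form $\sigma'$ by replacing $L_iR_i\cdots L_jR_j$ with $L_i\cdots L_jR_i\cdots R_j$ for every part $[i,j]$. The walk is preserved. There are at most $3k+1$ parts, and so at most $6k+2$ bands.

Each right entry of $\sigma'$ compares with all left entries as some right entry of $\sigma$ does: use itself in a singleton part, and an entry of $R_j$ in any other part $[i,j]$. The same holds for left entries, using $L_i$. Hence an occurrence of $\tau$ in $\sigma'$ with at most one entry on one of the sides yields an occurrence in $\sigma$.

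An occurrence with two entries on each side gives a right arc $(i,j)$ and a left arc $(i',j')$ with $I(i)<I(i')\le I(j)<I(j')$, where $I(z)$ is the part containing $z$. By (2) we have $j<i'$. So $I(j)=I(i')$ is a part with at least two elements. A right arc enters it from below and a left arc leaves it upwards. This contradicts one of the two properties above. ∎

**Lemma 2.5.** *If $\tau\in\{4123,4132\}$, then $\{\tau\}$ is narrow.*

*Proof.* Cut $\sigma\in\mathrm{Av}(\tau)$. Let $w$ be the lowest marked entry, and let $M$ be the highest among $w$ and the entries preceding it. Call $M$ and the marked entries *fixed*. A left entry above $M$ comes after $w$, so it is marked. In particular, the highest left entry is fixed.

The fixed values split the right entries into at most $k+1$ groups. Move the group below $w$ beneath all left entries. Move each other group down into the band of its lowest member. No comparison with a fixed entry changes. So the resulting permutation $\sigma'$ has the same walk, and it has at most $2k+3$ bands.

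Suppose that $x_1x_2x_3x_4$ is an occurrence of $\tau$ in $\sigma'$. Then $x_1$ is left and $x_4$ is right. If $x_2$ is right, replacing $x_1$ by the highest left entry gives an occurrence in $\sigma$. So $x_2$ is left. The right entries of the occurrence lie above $x_2$, so they are not in the lowest group and they lie above $w$. Each remaining case also gives an occurrence in $\sigma$:

- If $x_3$ is left, replace $x_4$ by the lowest member of its group.
- If $x_3$ is right and $x_1>M$, then $x_1$ and $x_2$ are marked, and the same four entries work.
- If $x_3$ is right and $x_1\le M$, take $Mwx_3x_4$. ∎

*Proof of Theorem 2.1.* In case 1 the patterns are all $\oplus$-indecomposable or all $\ominus$-indecomposable. So $P_k^B$ is convex in both cases, by Theorem 1.2. In case 1, $B$ is narrow by Lemma 2.3 and complementation. In case 2, up to reversal and complementation, $\{\tau(1),\tau(2)\}$ is $\{3,4\}$, $\{2,4\}$ or $\{1,4\}$, and in the last case we may assume $\tau(1)=4$. These are covered by Lemmas 2.3, 2.4 and 2.5 respectively. Now apply Proposition 2.2. ∎

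## 3 Second main result: The region $P_k^\tau$ is almost never a polytope

From now on, let $\theta=82143765$.

**Theorem 3.1.** *If $\tau$ frames $\theta$, then for all sufficiently large $k$ the region $P_k^\tau$ is not semialgebraic. In particular, it is not a polytope. For $\tau=\theta$ this holds for every $k\ge13$.*

By (1), Conjecture 1.3 holds for at most an exponentially small proportion of the patterns of size $n$.

The proof has two ingredients. The first turns constraints on tiled permutations into constraints on $P_k^\tau$. The second is a tiling in which avoiding $\theta$ forces successive phases to get shorter.

### 3.1 Tiling systems

A *tiling system* is a finite directed multigraph $H$, with a permutation $\pi_x$ for each vertex and a permutation $\pi_e$ for each edge, such that:

- each $\pi_x$ contains $321$;
- for $e\colon x\to y$, the permutation $\pi_e$ is a factor with pattern $\pi_x$ followed by a factor with pattern $\pi_y$, with its minimum in the first factor and its maximum in the second;
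- parallel edges carry distinct permutations.

A permutation *follows* a walk $w$ in $H$ if it is a concatenation of factors, called *tiles*, whose patterns are the $\pi_x$ along $w$, and adjacent tiles form the $\pi_e$ along $w$. The walk is *$\rho$-admissible* if some $\rho$-avoiding permutation follows it. The vector $\vec n(w)\in\mathbb Z^{V(H)}$ counts the visits of $w$ to each vertex.

Suppose that a permutation is divided into factors. A set of entries meeting every factor is *rising* if its minimum and its maximum both increase from each factor to the next. It is *falling* if both decrease. A permutation that follows a walk is rising with respect to its tiles.

**Lemma 3.2.** *Suppose that one of the sets $X,Y$ is rising and the other is falling. If $X$ lies below $Y$ within each factor, then all of $X$ lies below all of $Y$.*

*Proof.* Let $X_s$ and $Y_s$ be the parts of $X$ and $Y$ in the $s$-th factor. Take $u=\max(s,t)$ if $X$ is rising, and $u=\min(s,t)$ otherwise. Then $\max X_s\le\max X_u<\min Y_u\le\min Y_t$. ∎

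**Proposition 3.3.** *Let $\rho$ have size at least three, with $\rho(i+1)\ne\rho(i)+1$ for all $i$. Let $\tau$ frame $\rho$, and let $H$ be a tiling system. One can compute an integer $k_0$ and, for each $k\ge k_0$, a linear map $\Lambda\colon\mathbb R^{\mathcal S_k}\to\mathbb R\times\mathbb R^{V(H)}$ with integer coefficients, such that:*

(a) *$\Lambda(P_k^\tau)$ lies in the closed convex cone spanned by the vectors $(1,\vec n(w))$, with $w$ a $\rho$-admissible walk;*

(b) *$\Lambda(P_k^\tau)$ contains a positive multiple of each of these vectors.*

*Proof.* We use the notation of Definition 1.5. Give each value $u\le a$ the sign $\epsilon_{u-1}$, and each value $u>a+d$ the sign $\epsilon_u$. Split $[1,a]$ and $[a+d+1,n]$ into maximal intervals of constant sign, called *lower* and *upper* intervals. The definitions give three properties.

- **(T1)** The values of an interval appear in $\tau$ in increasing order if its sign is $+$, and in decreasing order otherwise.
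- **(T2)** A lower interval with maximum $u$ has sign opposite to $\epsilon_u$. An upper interval with minimum $u$ has sign opposite to $\epsilon_{u-1}$.
- **(T3)** On each side the signs alternate, and the intervals adjacent to $[a+1,a+d]$ have sign $-$.

*Step 1: decoration.* Let $\sigma$ follow a walk, and call its entries the *core*. We build a permutation $\hat\sigma$.

In each tile, insert a *spacer* at the beginning, at the end, and between any two adjacent entries. A spacer consists of $n$ rounds, and each round has one new entry for each interval, in a fixed order. All the new entries for one interval form its *track*. We make the track increasing if the sign is $+$, and decreasing otherwise. The tracks and the core are stacked in the order of their intervals, with the core in the place of $[a+1,a+d]$. Let $N$ be the largest size of a tile at this stage, over all vertices of $H$.

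Next, fix an occurrence of $321$ in each $\pi_x$. In every tile for $x$, inflate the middle entry of this occurrence into an increasing factor with consecutive values. The maximal increasing factor containing it is the *marker* of the tile. It lies strictly between the other two entries of the $321$. Choose the inflations so that distinct vertices have markers of distinct lengths, all greater than $2N$.

This defines $\hat\sigma$. The patterns of its tiles and of its pairs of adjacent tiles depend only on the corresponding vertices and edges. Denote them by $\hat\pi_x$ and $\hat\pi_e$. Any permutation made of tiles with these patterns along a walk $w$ is called a *decorated tiling along $w$*.

Consider a concatenation of decorated tiles, possibly with factors $21$ between them. Each piece contains a descent, so every maximal increasing factor other than a marker has length at most $2N$. Markers are bounded by descents inside their tiles. Consequently,

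$$\text{the only factors with pattern }\hat\pi_x\text{ in such a concatenation are the tiles for }x.\tag3$$

*Step 2: a walk $w$ is $\rho$-admissible if and only if some decorated tiling along $w$ avoids $\tau$.*

Suppose that $\sigma$ follows $w$ and avoids $\rho$. The inflated core still avoids $\rho$, because $\rho(i+1)\ne\rho(i)+1$ for all $i$. Assume that $\hat\sigma$ contains $\tau$.

We claim that, for each lower interval with maximum $u$, the entry playing $u+1$ lies above the track of that interval. By induction from the bottom, the entry playing $u$ lies in this track or above it. By (T2), the entries playing $u$ and $u+1$ cannot both lie in it. This proves the claim.

So the entry playing $a+1$ is above all lower tracks. Symmetrically, the entry playing $a+d$ is below all upper tracks. The inflated core therefore contains $\rho$, a contradiction.

Conversely, suppose that $w$ is not $\rho$-admissible, and take any decorated tiling along $w$. Keep only the first entry of each inflated factor. The core then follows $w$, so it is rising and contains $\rho$. Each track is monotone, because it meets every tile and is monotone on adjacent tiles. By (T3) and Lemma 3.2, the tracks and the core are stacked in the right order throughout the permutation.

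There is a spacer before, after, and between any two entries of the occurrence of $\rho$. We can therefore choose the remaining entries of $\tau$ in successive rounds of these spacers, in the correct left-to-right order, each in the track of its interval. By (T1), we obtain an occurrence of $\tau$.

*Step 3: counting.* For an arbitrary permutation $\sigma$, set

$$L(\sigma)=\Big(\sum_x\operatorname{c-occ}(\hat\pi_x,\sigma)-\sum_e\operatorname{c-occ}(\hat\pi_e,\sigma),\ \big(\operatorname{c-occ}(\hat\pi_x,\sigma)\big)_{x}\Big).$$

Call a factor with pattern $\hat\pi_x$ a *node*. A factor with pattern $\hat\pi_e$ *links* two adjacent nodes. By (3), no $\hat\pi_x$ is the pattern of a factor of another $\hat\pi_y$. Parallel edges have distinct patterns, so each node has at most one link on each side.

The nodes are thus partitioned into maximal chains, which may overlap in $\sigma$. Each chain is a decorated tiling along some walk $w$, and it has one more node than links. Hence

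$$L(\sigma)=\sum_{\text{chains}}(1,\vec n(w)).\tag4$$

Let $k_0$ be the largest size of a $\hat\pi_x$ or a $\hat\pi_e$. Define $\Lambda(\vec v)$ by replacing each term $\operatorname{c-occ}(\pi,\sigma)$ of $L$ with the sum of $\vec v_{\pi'}$ over those $\pi'\in\mathcal S_k$ whose first $|\pi|$ entries form $\pi$. Then $\Lambda$ maps the vector of proportions of $\sigma$ to $L(\sigma)/|\sigma|+O(1/|\sigma|)$. Together with (4) and Step 2, this proves (a).

For (b), take a $\tau$-avoiding decorated tiling along $w$. Join $m$ copies of it, separated by copies of $21$, using whichever of $\oplus,\ominus$ preserves $\mathrm{Av}(\tau)$. By (3) the chains are exactly these copies, so $L=m\,(1,\vec n(w))$. Let $m\to\infty$. ∎

### 3.2 Comparing lengths by avoiding $\theta$

Let $H_0$ have two vertices $\mathsf S$ and $\mathsf T$, both with pattern $52143$. We name the entries of a tile $p,b,r,q,f$ from left to right, and use primes for the next tile. There are three edges:

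$$\begin{aligned}
\mathsf S\to\mathsf T:&\quad r<r'<b'<b<f<q<f'<q'<p<p',\\
\mathsf T\to\mathsf T:&\quad r<r'<b'<b<f<f'<q<q'<p<p',\\
\mathsf T\to\mathsf S:&\quad r<b<f<r'<b'<q<p<f'<q'<p'.
\end{aligned}$$

This is a tiling system. We write its walks as sequences of vertices, and call $\mathsf S\mathsf T^{h-1}$ a *phase* of length $h$.

**Lemma 3.4.**

(a) *If $\mathsf S\mathsf T^{h-1}\mathsf S\mathsf T^{h'-1}$ is $\theta$-admissible, then $h'\le h-2$.*

(b) *If $h_1,\dots,h_s\in\mathbb N$ satisfy $h_{i+1}=h_i-2$, then $\mathsf S\mathsf T^{h_1-1}\cdots\mathsf S\mathsf T^{h_s-1}$ is $\theta$-admissible.*

*Proof.* (a) Take a permutation following the walk. Number the tiles of each phase from $0$, and now use primes for the second phase. We have $h\ge2$, and the edges give

$$q_0<f_1<\dots<f_{h-1}<r'_0<\dots<r'_{h'-1}<b'_{h'-1}<\dots<b'_0<q_{h-1}.$$

So $b'_0,\dots,b'_{h'-1},r'_{h'-1}$ is a decreasing subsequence with $h'+1$ entries, all lying in the $h-1$ intervals $(q_j,q_{j+1})$. If $h'>h-2$, two of them, say $x>y$, lie in the same interval. Then

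$$r_j<b_j<f_j<q_j<y<x<q_{j+1}<p_j,$$

so $p_j\,b_j\,r_j\,q_j\,f_j\,q_{j+1}\,x\,y$ is an occurrence of $\theta$.

(b) We use pairs as values and order them lexicographically. The first coordinate is called the *level*. Assign to each tile a number $z\in(0,1)$, strictly increasing from tile to tile. In tile $j\in\{0,\dots,h_i-1\}$ of phase $i$, put

$$p=(i,3j+4),\qquad b=(i-1,\,3(h_i-j)+2),\qquad r=(i-1,z),\qquad q=(i,3j).$$

Put $f=(i,-1)$ if $j=0$, and $f=(i,z)$ otherwise. These values satisfy the three lists of inequalities. In particular, on an edge $\mathsf T\to\mathsf S$ leaving phase $i$ we have $b'=(i,3h_i-4)<(i,3h_i-3)=q$.

Suppose that $e_8e_2e_1e_4e_3e_7e_6e_5$ is an occurrence of $\theta$, with $e_1<\dots<e_8$. Let $i$ be the level of $e_8$. The later entries of smaller level are all $b$'s and $r$'s of phase $i$. Each of these is either above all the later ones or below all the later ones, so they do not contain $213$. Since $e_2e_1e_3$ forms $213$, the entries $e_3,\dots,e_8$ all have level $i$.

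Within level $i$:

- a $p$ has no larger entry before it;
- a $b$ has no larger entry after it;
- an $f$ or an $r$ has no smaller entry after it.

So $e_4$ is some $q=(i,3j)$, and therefore $e_8\le(i,3j+4)$.

Consider the entries after $e_4$ with values strictly between $(i,3j)$ and $(i,3j+4)$, other than $(i,3j+3)$. If $j\ge1$ there is at most one, namely $(i,3j+2)$. If $j=0$ they are the entries $(i,z)$, which increase. In neither case is there room for the decreasing triple $e_7e_6e_5$. ∎

*Proof of Theorem 3.1.* Apply Proposition 3.3 to $H_0$ with $\rho=\theta$. Suppose that a $\theta$-admissible walk visits $\mathsf S$ exactly $s$ times and $\mathsf T$ exactly $t$ times. By Lemma 3.4(a),

$$s+t\ge1+3+\dots+(2s-1)=s^2.$$

So for every integer $m$,

$$(s+t)-(2m+1)s+m(m+1)\ge(s-m)(s-m-1)\ge0.\tag5$$

The left-hand side is a linear function of $(1,s,t)$.

Let $X$ be the set of real $x\ge1$ such that $\Lambda(P_k^\tau)$ contains a positive multiple of $(1,x,x^2-x)$. By (5) and Proposition 3.3(a), each $x\in X$ satisfies $(x-m)(x-m-1)\ge0$ for every integer $m$. Hence $X\subseteq\mathbb N$. Lemma 3.4(b) with $h_s=1$, together with Proposition 3.3(b), shows that $X=\mathbb N$.

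If $P_k^\tau$ were semialgebraic, then $X$ would be too, since projections of semialgebraic sets are semialgebraic (Tarski–Seidenberg [4]). But a semialgebraic subset of $\mathbb R$ is a finite union of points and intervals. This is a contradiction.

For $\tau=\theta$ there are no tracks, and shorter markers suffice. Inflate $q$ to two entries in $\mathsf T$ and to three entries in $\mathsf S$. The markers have lengths three and four, and all other maximal increasing factors have length at most two. So (3) holds. The tiles have sizes six and seven, and $k_0=13$. ∎

## 4 Third main result: Undecidability of linear inequalities

Let $\theta^*=43265871$ be the rotation of $\theta$ by $180^\circ$. Put $\theta_1=\theta_2=\theta$, $\theta_3=\theta_4=\theta^*$, and

$$\Theta=\theta_1\oplus\theta_2\oplus\theta_3\oplus\theta_4.$$

**Theorem 4.1.** *Fix a pattern $\tau$ that frames $\Theta$. There is no algorithm that, given $k$ and $\vec c\in\mathbb Z^{\mathcal S_k}$, decides whether $\vec c\cdot\vec v\ge0$ for all $\vec v\in P_k^\tau$.*

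**Observation 4.2.** By (1), the theorem applies to almost every $\tau$. In contrast, Theorem 1.1 solves the same problem for $P_k^\emptyset$: it suffices to test the simple cycles of $\mathcal Ov(k)$.

We reduce from the following problem.

**Theorem 4.3** (Conway [9]). *Consider functions $g\colon\mathbb N\to\mathbb N$ given by $g(m)=a_im$ for $m\equiv i\pmod d$, where $a_1,\dots,a_d$ are positive rationals. No algorithm decides, given $d,a_1,\dots,a_d$ and $n_0\in\mathbb N$, whether the orbit $n_0,g(n_0),g(g(n_0)),\dots$ contains $1$.*

The idea is that $\theta$ bounds a length from above and $\theta^*$ bounds it from below, so that together they copy an integer exactly.

A *counter word* is a word over $\{\#,0,1\}$ of the form

$$\#\,1^{m_1}0\,1^{m'_1}\,\#\,1^{m_2}0\,1^{m'_2}\,\#\cdots\#\,1^{m_s}0\,1^{m'_s}\,\#,\qquad m_i,m_i'\ge0.$$

It is *balanced* if $m_i=m_i'$ for all $i$.

Extend $H_0$ to a tiling system $H_1$ by adding a vertex $\mathsf R$ with pattern $52143$. Add an edge $\mathsf R\to\mathsf T$ with the same pattern as $\mathsf S\to\mathsf T$, and edges $\mathsf S\to\mathsf R$ and $\mathsf T\to\mathsf R$ with pattern $52143\oplus52143$. The substitution

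$$\varphi\colon\quad\#\mapsto\mathsf{RTT},\qquad1\mapsto\mathsf T,\qquad0\mapsto\mathsf S$$

maps every nonempty factor $u$ of a counter word to a walk in $H_1$. A sequence *encodes $u$ forwards* if its pattern follows $\varphi(u)$. It *encodes $u$ backwards* if its rotation by $180^\circ$ encodes the reversal of $u$ forwards.

Encoding is a local property, since it only constrains adjacent tiles. That is, for nonempty words $u_1,\dots,u_l$ with $l\ge2$, a sequence encodes $u_1\cdots u_l$ in a given direction if and only if its corresponding factors encode each $u_ju_{j+1}$ in that direction. It is then rising with respect to this factorization.

**Lemma 4.4.** *A counter word is balanced if and only if it has both a forward encoding avoiding $\theta$ and a backward encoding avoiding $\theta^*$.*

*Proof.* The image of $\#1^m01^{m'}$ consists of two phases, of lengths $m+3$ and $m'+1$, with $\mathsf R$ in place of the first $\mathsf S$. By Lemma 3.4(a), a $\theta$-avoiding forward encoding forces $m_i'\le m_i$ for all $i$. By rotation, a $\theta^*$-avoiding backward encoding forces $m_i\le m_i'$.

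For a balanced word, take the permutations of Lemma 3.4(b) with phase lengths $(m_i+3,m_i+1)$, followed by one with a single phase of length three. Their direct sum encodes the word forwards. It avoids $\theta$ because $\theta$ is $\oplus$-indecomposable. Doing the same for the reversed word and rotating gives the backward encoding. ∎

*Proof of Theorem 4.1.* Fix $g$ and $n_0$ as in Theorem 4.3.

*Step 1: a graph that computes the orbit.* Let $D$ have the following vertices, each carrying two nonempty words. Here $1\le i\le d$, and the exponents $a_ii=g(i)$ and $a_id=g(i+d)-g(i)$ are positive integers.

| vertex | $\mathsf I$ | $\mathsf A_i$ | $\mathsf C_i$ | $\mathsf E$ | $\mathsf F$ | $\mathsf O$ |
|---|---|---|---|---|---|---|
| first word | $\#1^{n_0}$ | $01^i$ | $1^d$ | $\#$ | $1$ | $01\#$ |
| second word | $\#0$ | $\#1^{a_ii}$ | $1^{a_id}$ | $0$ | $1$ | $\#$ |

The edges go:

- from each of $\mathsf I,\mathsf E,\mathsf F$ to every $\mathsf A_i$ and to $\mathsf O$;
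- from each of $\mathsf A_i,\mathsf C_i$ to $\mathsf C_i$ and to $\mathsf E$;
- from each of $\mathsf E,\mathsf F$ to $\mathsf F$.

Between its ends, a walk from $\mathsf I$ to $\mathsf O$ consists of $s\ge0$ stretches $\mathsf A_i\mathsf C_i^{\,j}\mathsf E\mathsf F^{\,l}$. For the $r$-th stretch, put $m_r=i+jd$ and $l_r=l$. Concatenating the first words, and then the second words, gives the two counter words

$$\#1^{n_0}01^{m_1}\#1^{l_1}01^{m_2}\#\cdots\#1^{l_s}01\#\qquad\text{and}\qquad\#0\#1^{g(m_1)}01^{l_1}\#\cdots\#1^{g(m_s)}01^{l_s}\#.$$

With $l_0=n_0$, both are balanced exactly when $m_r=l_{r-1}$ and $l_r=g(m_r)$ for all $r$, and $l_s=1$. So a walk from $\mathsf I$ to $\mathsf O$ with two balanced words exists if and only if the orbit of $n_0$ contains $1$.

*Step 2: a tiling system $H$.* The entries of every tile will be divided among seven *strips*, ordered by value as

$$K_1<M_1<K_2<M_2<K_3<M_3<K_4.\tag6$$

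For each vertex $x$ of $D$, let $H$ have one vertex *of kind $x$* for each permutation

$$\kappa_1\oplus1\oplus\kappa_2\oplus1\oplus\kappa_3\oplus1\oplus\kappa_4$$

in which $\kappa_1,\kappa_2$ encode the first and second words of $x$ forwards, and $\kappa_3,\kappa_4$ encode them backwards. The seven summands are the seven strips. We add two further vertices.

- The vertex $\alpha$ has pattern $\theta_1\oplus\theta_2\oplus\theta_3\oplus1$. The maximum of $\theta_c$ belongs to $M_c$, and the rest of $\theta_c$ to $K_c$. The last entry belongs to $K_4$.
- The vertex $\omega$ has pattern $1\oplus\theta_2\oplus\theta_3\oplus\theta_4$. The minimum of $\theta_c$ belongs to $M_{c-1}$, and the rest of $\theta_c$ to $K_c$. The first entry belongs to $K_1$.

For each edge $x\to y$ of $D$, join every vertex of kind $x$ to every vertex of kind $y$, by one edge for each permutation made of the two tiles in which:

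1. the strips are ordered as in (6);
2. each $M_c$ is decreasing;
3. each $K_c$ encodes the concatenation of its two words, in its own direction.

Join $\alpha$ to the vertices of kind $\mathsf I$, and the vertices of kind $\mathsf O$ to $\omega$, in the same way. For these edges, replace condition 3 by the requirement that each $K_c$ is the direct sum of its two parts.

Every $K_c$ is rising along every edge, and every tile contains $321$. So $H$ is a tiling system, and it is computable from $g$ and $n_0$.

*Step 3: $H$ has a $\Theta$-admissible walk from $\alpha$ to $\omega$ if and only if the orbit of $n_0$ contains $1$.*

Let a $\Theta$-avoiding permutation follow a walk from $\alpha$ to $\omega$. The strips $K_c$ are rising and the strips $M_c$ are falling. By Lemma 3.2, (6) holds in the whole permutation.

Suppose that $K_c$ contained $\theta_c$ outside the first and last tiles. The summands $\theta_1,\dots,\theta_{c-1}$ of the first tile lie below and to the left of this occurrence. The summands $\theta_{c+1},\dots,\theta_4$ of the last tile lie above and to the right of it. Together they would form $\Theta$.

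So all four encodings avoid their patterns $\theta_c$. By Lemma 4.4 both counter words are balanced, and by Step 1 the orbit contains $1$.

Conversely, take a walk from $\mathsf I$ to $\mathsf O$ in $D$ with two balanced words. Lemma 4.4 supplies four encodings, the $c$-th of which avoids $\theta_c$. Cut them into factors according to the vertices of the walk, and place these factors in the strips $K_c$ of successive tiles. Add the tiles $\alpha$ and $\omega$, whose entries in $K_c$ form a first and a last direct summand of that strip. Make each $M_c$ decreasing, and stack the strips as in (6). The result follows a walk from $\alpha$ to $\omega$ in $H$.

Each strip $K_c$ avoids $\theta_c$, because $\theta_c$ is $\oplus$-indecomposable and the two added summands have at most seven entries each. Suppose that $\Theta$ occurs. If the entry playing the minimum of $\theta_c$ lies in $K_c$ or above, then the entry playing its maximum lies above $K_c$. For $c<4$, this maximum and the minimum of $\theta_{c+1}$ form an increasing pair, so they are not both in $M_c$. Hence the minimum of $\theta_{c+1}$ lies in $K_{c+1}$ or above. Starting from $c=1$, we find that the maximum of $\theta_4$ lies above $K_4$, which is impossible. The walk is therefore $\Theta$-admissible.

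*Step 4: the inequality.* No edge enters $\alpha$ and no edge leaves $\omega$. So

$$1-\vec n(w)_\alpha-\vec n(w)_\omega\ge0$$

fails exactly for the walks $w$ from $\alpha$ to $\omega$.

We have $\Theta(i+1)\ne\Theta(i)+1$ for all $i$, so Proposition 3.3 applies with $\rho=\Theta$. Compute $k=k_0$ and $\Lambda=(\Lambda_0,(\Lambda_x)_x)$. By parts (a) and (b) of that proposition and Step 3, the inequality

$$\Lambda_0(\vec v)-\Lambda_\alpha(\vec v)-\Lambda_\omega(\vec v)\ge0$$

holds on $P_k^\tau$ if and only if the orbit of $n_0$ does not contain $1$. An algorithm deciding such inequalities would contradict Theorem 4.3. ∎
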